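\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\ti}{\tilde}
\newcommand{\ep}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

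\begin{document}
\title[Rakhmanov's Theorem without Absolute Continuity]
{Rank One Extensions and Rakhmanov's Theorem without Absolute Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any measure on the unit circle which is regular with a power saving, however
singular it may be, enters the Nevai class after almost every change of variable. This
determines the limiting interlacing of the zeros of its successive paraorthogonal polynomials.
On the line, the restriction of any doubling measure to an interval, or to a finite gap set,
is in the Nevai class unless the endpoints lie in a set of Hausdorff dimension zero.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We study orthogonal polynomials on the unit circle (OPUC) and on the real line for measures that
need not have an absolutely continuous part; our standard references are
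\cite{OPUC,Desc,StT}. Let $\mu$ be a probability measure on $\partial\bbD$ with infinite
support. Its monic orthogonal polynomials satisfy
\begin{equation}\label{1.1}
\Phi_{n+1}(z)=z\Phi_n(z)-\bar\alpha_n\Phi_n^*(z),\qquad
\Phi_n^*(z)=z^n\,\overline{\Phi_n(1/\bar z)},
\end{equation}
and its orthonormal polynomials are $\varphi_n=\kappa_n\Phi_n$, where
\begin{equation}\label{1.2}
\kappa_n=\prod_{j<n}(1-\abs{\alpha_j}^2)^{-1/2}.
\end{equation}
The paraorthogonal polynomials (POPUC) are
$\ti\Phi_n=z\Phi_{n-1}-\bar\beta_n\Phi_{n-1}^*$ with $\beta_n\in\partial\bbD$.

Using rank one perturbations, Simon \cite{Sim} found exactly how the zeros of $\ti\Phi_n$ and
$\ti\Phi_{n+1}$ interlace, refining \cite{CMV,Gol}. Where each zero sits between its neighbors
for large $n$ is a question about ratio asymptotics, as Kerov \cite{Ker} showed on the line.
This leads to an old problem: to decide which measures lie in the \emph{Nevai class}, defined by
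$\alpha_n\to0$.

A necessary condition is \emph{regularity}, $\log\kappa_n=o(n)$. It follows from very weak lower
bounds on the mass of small arcs \cite{StT}, but it gives $\alpha_n\to0$ only in the Ces\`aro
sense \cite{GK,CN}. The general sufficient condition is Rakhmanov's \cite{Rak}: $\mu'>0$ a.e.
Its extensions by Denisov \cite{Den}, Remling \cite{Rem}, and Breuer, Ryckman, and Zinchenko
\cite{BRZ} also rest on the absolutely continuous part. Singular members of the Nevai class have
been obtained by special constructions \cite{DSS,VAM,Lub,Tot,Khr}. We will show that they are the
rule: once a parameter is allowed to vary, a rate in the necessary condition is sufficient.

We need a little notation. For $s\in\bbR^{2m}$, put
\begin{equation}\label{1.3}
g_s(\theta)=\theta+\sum_{j=1}^m(s_{2j-1}\cos j\theta+s_{2j}\sin j\theta),
\end{equation}
and let $S_m$ be the open convex set of those $s$ with $g_s'>0$ on $\bbR$. Let $\mu_s$ be the
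image of $\mu$ under $e^{i\theta}\mapsto e^{ig_s(\theta)}$. A measure has \emph{power decay} if
$\alpha_n=O(n^{-c})$ for some $c>0$. Dimension always means Hausdorff dimension.

Here are the main results.

\begin{theorem}\label{T1.1}
Suppose that for some $\gamma\in(0,1)$,
\begin{equation}\label{1.4}
\log\kappa_n(\mu)=O(n^\gamma).
\end{equation}
Then, for every $m$, the measure $\mu_s$ has power decay for all $s\in S_m$ outside a set of
dimension at most $(2m+1)\gamma$. This set has Lebesgue measure zero as soon as
$m>\gamma/(2-2\gamma)$.
\end{theorem}

By Bernstein's inequality, $\abs{\varphi_n}\geq\frac12\norm{\varphi_n}_\infty\geq\frac12\kappa_n$
on some arc of length $1/n$. So \eqref{1.4} holds whenever
\begin{equation}\label{1.5}
\mu(J)\geq\exp(-\abs J^{-\gamma})\quad\text{for all sufficiently short arcs $J$}.
\end{equation}
The hypothesis of Theorem~\ref{T1.1} is also necessary.

\begin{theorem}\label{T1.2}
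The following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] \eqref{1.4} holds for some $\gamma<1$.
\item[{\rm(ii)}] For all large $m$, $\mu_s$ has power decay for a.e.\ $s\in S_m$.
\item[{\rm(iii)}] The image of $\mu$ under some analytic diffeomorphism of $\partial\bbD$ has
power decay.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C1.3}
If \eqref{1.4} holds for every $\gamma>0$, then for all $s\in S_m$ outside a set of dimension
zero, $\sum_n\abs{\alpha_n(\mu_s)}^p<\infty$ for every $p>2$.
\end{corollary}

By Szeg\H{o}'s theorem, $p=2$ is impossible for singular $\mu$. Khrushchev \cite{Khr} built a
singular Riesz product with $\alpha\in\bigcap_{p>2}\ell^p$. The corollary says that every
doubling measure has this property in a typical coordinate.

On the line, no change of variable is needed, since we can move the endpoints instead. For
$s_1<\dots<s_{2d}$, let $E_s=\bigcup_j[s_{2j-1},s_{2j}]$. A measure supported on $E_s$ is in the
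\emph{Nevai class of} $E_s$ if every right limit of its Jacobi matrix lies in the isospectral
torus. This means that the limit has spectrum $E_s$ and that its diagonal Green's functions are
purely imaginary a.e.\ on $E_s$ \cite{Rem,Desc}. For $d=1$, it says that the off-diagonal and
diagonal Jacobi parameters converge to $(s_2-s_1)/4$ and $(s_1+s_2)/2$.

\begin{theorem}\label{T1.4}
Let $\rho$ be a finite measure on a bounded open interval $U$ with
$\rho(J)\geq\exp(-\abs J^{-\gamma})$ for all sufficiently short intervals $J\subset U$. Then
$\rho\restriction E_s$ is in the Nevai class of $E_s$ for all $s_1<\dots<s_{2d}$ in $U$ outside a
set of dimension at most $C\gamma$, where $C$ depends only on $d$. In particular, if
$\rho(J)\geq c\abs J^A$ for some $c,A>0$, the exceptional set has dimension zero.
\end{theorem}

Returning to POPUC, fix $\lambda\in\partial\bbD$ and choose the $\beta_n$ so that every
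$\ti\Phi_n$ vanishes at $\lambda$. Write the zeros of $\ti\Phi_n$ as $\lambda e^{i\theta_{n,j}}$
with $0<\theta_{n,1}<\dots<\theta_{n,n}=2\pi$. By \cite[Theorem~1.4]{Sim}, the intervals
$(\theta_{n+1,j},\theta_{n,j})$, $1\leq j\leq n$, are nonempty and disjoint. Call their union $X_n$.

\begin{corollary}\label{C1.5}
Assume \eqref{1.4}, and form the POPUC of $\mu_s$ for any $s$ outside the exceptional set of
Theorem~\ref{T1.1}. Then, for every $\lambda$ and every interval $J\subset(0,2\pi)$,
\[
\lim_{n\to\infty}\abs{X_n\cap J}=\int_J\frac{\theta}{2\pi}\,d\theta .
\]
\end{corollary}

So the zeros interlace asymptotically like those of $z^n-\lambda^n$, however irregular their
spacing is.

\begin{example}\label{E1.6}
If $\alpha_n=\frac12$ when $n$ is a square and $\alpha_n=0$ otherwise, \eqref{1.4} holds with
$\gamma=\frac12$. Thus $\mu_s$ has power decay for a.e.\ $s\in S_1$, although $\mu_0=\mu$ is not
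in the Nevai class. In particular, the exceptional set cannot be dropped. The pure point measure
proportional to $\sum_{j\geq1} j^{-2}\delta_{e^{ij\omega}}$, with $\omega/2\pi$ Diophantine, obeys
\eqref{1.5} for every $\gamma>0$. \qed
\end{example}

We do not know if our dimension bounds are optimal, or if regularity alone gives
$\alpha_n(\mu_s)\to0$ for a.e.\ $s$. With no rate, we prove convergence in mean over M\"obius
images (Theorem~\ref{T4.1}).

The proofs rest on a rank one extension of the space of polynomials. If $\alpha_n$ is not small,
admitting one pole enlarges the Christoffel--Darboux kernel by a definite factor. That pole can be
imitated by polynomials for any other parameter value which has more zeros locally. Since the
kernel has little room to grow, few parameters can be bad at a given scale. Section~\ref{s2} proves
this counting principle, Section~\ref{s3} applies it to changes of variable, and
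Section~\ref{s4} treats finite gap sets and zeros.

Several tools are borrowed. Comparing Christoffel functions by fast decreasing multipliers is
standard (see \cite{Desc}), and $\bar\partial$ corrections were used for OPUC in \cite{MM}.
Lemma~\ref{L2.1} is in essence one step of the multipoint Schur algorithm (see \cite{NV}). Schur
iterates near the circle were used to measure local irregularity by Bessonov and Denisov
\cite{BD}. The matrix in Lemma~\ref{L3.3} is a form of the Riemann--Hilbert matrix of \cite{FIK}.

\section{Rank One Extensions}\label{s2}

Let $\nu$ be a finite measure on $\partial\bbD$ with infinite support, with orthonormal
polynomials $\varphi_n$. Let $f_n$ be the Schur function with parameters
$\alpha_n,\alpha_{n+1},\dots$, and put
\begin{equation}\label{2.1}
b_n=\varphi_n/\varphi_n^*,\qquad B_n=zb_n,\qquad r_n=B_n-\bar f_n .
\end{equation}
Then $r_n$ is harmonic on $\bbD$, $\abs{r_n}\leq2$, and $r_n(0)=-\bar\alpha_n$. We use two standard
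facts \cite{OPUC}. The first is the Christoffel--Darboux formula
\begin{equation}\label{2.2}
K_n(z):=\sum_{j=0}^n\abs{\varphi_j(z)}^2=\max_{\deg P\leq n}\frac{\abs{P(z)}^2}{\norm P_\nu^2}
=\abs{\varphi_n^*(z)}^2\,\frac{1-\abs{B_n(z)}^2}{1-\abs z^2}.
\end{equation}
The second is Khrushchev's formula, which for $\sup\abs{f_n}<1$ reads
\begin{equation}\label{2.3}
\abs{\varphi_n}^2\,d\nu=\frac{1-\abs{f_n}^2}{\abs{1-B_nf_n}^2}\,\frac{d\theta}{2\pi}.
\end{equation}
Formulas for Poisson integrals derived from \eqref{2.3} extend to all $\nu$: keep
$\alpha_0,\dots,\alpha_{n-1}$, replace $f_n$ by $tf_n$, and let $t\uparrow1$.

\begin{lemma}\label{L2.1}
For $z\in\bbD$, there is a constant $c$ with $\abs c\leq2$ such that
\[
V(\zeta)=c\,\frac{\varphi_n^*(\zeta)-f_n(z)\,\zeta\varphi_n(\zeta)}{1-\bar z\zeta}
\]
obeys $\abs{V(z)}^2=K_n(z)$ and $\norm V_\nu^2\leq(1+\abs{r_n(z)}^2)^{-1}$.
\end{lemma}

\begin{proof}
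Let $u=B_n(z)$ and $w=f_n(z)$. On $\partial\bbD$, where $\abs{B_n}=1$,
\[
\abs{1-wB_n}^2\,\frac{1-\abs{f_n}^2}{\abs{1-B_nf_n}^2}
=\Real\frac{(1+\abs w^2)(1+B_nf_n)-2wB_n-2\bar wf_n}{1-B_nf_n}.
\]
The last fraction equals $1-\abs w^2$ at $z$. So \eqref{2.3} gives
$\norm V_\nu^2=\abs c^2(1-\abs w^2)/(1-\abs z^2)$. Take
$c=(1-\abs z^2)^{1/2}(1-\abs u^2)^{1/2}/(1-uw)$. Then $\abs c\leq2$ because $\abs u\leq\abs z$, and
$\abs{V(z)}^2=K_n(z)$ by \eqref{2.2}. Finally,
\[
\norm V_\nu^{-2}=\frac{\abs{1-uw}^2}{(1-\abs u^2)(1-\abs w^2)}
=1+\frac{\abs{u-\bar w}^2}{(1-\abs u^2)(1-\abs w^2)}. \qedhere
\]
\end{proof}

We now compare measures that agree locally up to a change of variable. Fix a compact interval $I$,
a number $c_0\in(0,1)$, the set $\calU=\{\theta=x+iy:\dist(\theta,I)<c_0\}$, and a measure $\mu$ on
$\calU\cap\bbR$. A \emph{system} is a triple $p=(\nu,n,g)$ in which $g$ is analytic on $\calU$,
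real on $\calU\cap\bbR$, $\Real g'\geq c_0$, $\abs{g'}\leq1/c_0$, and $\nu$ pulls back locally to
$\mu$ under $x\mapsto e^{ig(x)}$. For $y\geq0$, define
\begin{equation}\label{2.4}
\ell_p=\log\abs{\varphi_n^*(e^{ig})}+\tfrac n2\Ima g,\qquad
\calK_p=\log K_n(e^{ig})+n\Ima g,
\end{equation}
and for $y>0$, $r_p=r_n(e^{ig})$. By \eqref{2.2},
\begin{equation}\label{2.5}
0\leq\calK_p-2\ell_p\leq\log(C/y).
\end{equation}

Fix an integer $k\geq1$. In the rest of this section, $\ep$ is small in terms of $k$, $I$, and
$c_0$, and
\[
Y=\ep^{k+2},\qquad\eta=\ep^6Y^{k+1}.
\]
A quantity is \emph{negligible} if it is $O(e^{-c/\ep})$ for some $c>0$. For $x_0\in I$, let
$Q=\{\abs{x-x_0}\leq Y/\ep,\ \abs y\leq Y\}$.

\begin{lemma}\label{L2.2}
Let $p$ and $\ti p=(\ti\nu,\ti n,\ti g)$ be systems, and let $H$ be harmonic on $\calU$ and zero on
$\calU\cap\bbR$. Suppose that on the upper half of $Q$,
\begin{equation}\label{2.6}
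\abs{\ell_{\ti p}-\ell_p-H}\leq\min(\ep^{-1}y^{-k},e^{1/(4\ep)})
\end{equation}
and $H\geq\eta^{-2}y$. Then at $\theta_0=x_0+i\eta$,
\begin{equation}\label{2.7}
\calK_{\ti p}-\calK_p-2H\geq\log(1+\abs{r_p}^2)-\ep^3 .
\end{equation}
\end{lemma}

\begin{proof}
Take $V$ from Lemma~\ref{L2.1} with $z=e^{ig(\theta_0)}$. Let $\Lambda=\lceil1/(\ep\eta)\rceil$, so
that $\abs z^\Lambda$ is negligible, and put $V_1(\zeta)=V(\zeta)(1-(\bar z\zeta)^\Lambda)$. This is
a polynomial with $\abs{V_1}\leq4\Lambda\abs{\varphi_n^*}$ for $\abs\zeta\leq1$ and
$\abs{V_1}\leq4\Lambda\abs\zeta^\Lambda\abs{\varphi_n}$ for $\abs\zeta\geq1$. Let $\calH$ be
analytic with real part $H$, let $\tau=\ep^{-2}Y^{-k-1}$, and define
\[
F(\theta)=V_1(e^{ig})\exp\Bigl(-\frac{ing}2+\calH+i\tau\theta+1-\cosh\frac{\theta-x_0}Y\Bigr).
\]
On the real axis, $\abs F\leq\abs{V_1(e^{ig})}$. Since $\tau\eta=\ep^4$,
\begin{equation}\label{2.8}
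\log\abs{F(\theta_0)}\geq\tfrac12\calK_p(\theta_0)+H(\theta_0)-2\ep^4 .
\end{equation}

Extend $\ell_p$ and $\ell_{\ti p}$ evenly in $y$. For $y<0$, we then have
$e^{\ell_p}=\abs{e^{-ing/2}\varphi_n(e^{ig})}$. Let $\delta(y)$ be the right side of \eqref{2.6}.
We claim that on all of $Q$,
\begin{equation}\label{2.9}
\abs Fe^{-\ell_{\ti p}}\leq4\Lambda
\exp\Bigl(\delta(\abs y)-\tau\abs y+1-\frac12\cosh\frac{x-x_0}Y\Bigr).
\end{equation}
For $y\geq0$, this is immediate from \eqref{2.6} and $\cos1>\frac12$. For $y<0$, there is an extra
factor of at most $\exp(-2H(\bar\theta)+(2\tau+\Lambda/c_0)\abs y)$, because $H$ is odd. This
factor is at most $1$ since $H(\bar\theta)\geq\eta^{-2}\abs y$.

The right side of \eqref{2.9} is negligible if $\abs y\geq Y/2$ or $\abs{x-x_0}\geq Y/(2\ep)$.
Choose a smooth cutoff $0\leq\xi\leq1$, supported in $Q$ and equal to $1$ on the concentric box of
half the size, with $\abs{\nabla\xi}\leq C/Y$. Regard $G=\xi Fe^{i\ti n\ti g/2}$ as a compactly
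supported function of $w=e^{i\ti g(\theta)}$. Write $\ti\varphi$ for
$\varphi_{\ti n}(\,\cdot\,;\ti\nu)$. Then $\bar\partial G/\ti\varphi^*$ is negligible inside the
circle and $\bar\partial G/\ti\varphi$ is negligible outside. The function
\begin{align*}
P(w)=G(w)&-\frac{\ti\varphi^*(w)}\pi\int_{\abs\zeta<1}
\frac{\bar\partial G(\zeta)}{\ti\varphi^*(\zeta)}\,\frac{dA(\zeta)}{w-\zeta}\\
&-\frac{\ti\varphi(w)}\pi\int_{\abs\zeta>1}
\frac{\bar\partial G(\zeta)}{\ti\varphi(\zeta)}\,\frac{dA(\zeta)}{w-\zeta}
\end{align*}
has $\bar\partial P=0$ and is $O(\abs w^{\ti n})$, so it is a polynomial of degree at most $\ti n$.
On $\overline\bbD$, $\abs{P-G}$ is at most a negligible multiple of $\abs{\ti\varphi^*}$.

Since $\nu$ and $\ti\nu$ both pull back to $\mu$, we have $\norm G_{\ti\nu}\leq\norm{V_1}_\nu$. Hence,
up to a negligible error, $\norm P_{\ti\nu}\leq(1+\abs{r_p(\theta_0)}^2)^{-1/2}$. Applying \eqref{2.2}
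to $P$ at $e^{i\ti g(\theta_0)}$ gives
\[
\abs{F(\theta_0)}\leq e^{\calK_{\ti p}(\theta_0)/2}
\bigl[(1+\abs{r_p(\theta_0)}^2)^{-1/2}+\text{negligible}\bigr].
\]
With \eqref{2.8} and $\abs{r_p}\leq2$, this proves \eqref{2.7}.
\end{proof}

The counting principle follows.

\begin{proposition}\label{P2.3}
There is a constant $C_k\geq k+2$, depending only on $k$, with the following property for small
$\ep$. Let $\calF$ be a family of systems. For each $p\in\calF$, let $H_p$ be harmonic on $\calU$ and
zero on $\calU\cap\bbR$. Suppose that:
\begin{enumerate}
\item[{\rm(a)}] $\int_I\abs{r_p(x+iy)}\,dx\geq\ep$ for $p\in\calF$ and $0<y\leq\ep^2$.
\item[{\rm(b)}] For all $p,\ti p\in\calF$, \eqref{2.6} holds on the upper half of $\calU$ with
$H=H_{\ti p}-H_p$.
\item[{\rm(c)}] For $p\neq\ti p$, there is an $R\geq\ep^{-C_k}$ such that $\abs H\leq R$ on $\calU$
and $\abs{\partial_yH(x)}\geq\ep^kR$ for all $x\in I$ outside $k$ intervals of length $\ep^2$.
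\end{enumerate}
Then $\#\calF\leq\ep^{-C_k}$.
\end{proposition}

\begin{proof}
Let $\Theta_p(x)=(\calK_p-2H_p)(x+i\eta)$. By (b) and \eqref{2.5}, for each $x$ the numbers
$\Theta_p(x)$ lie in an interval of length $D=3\ep^{-1}\eta^{-k}$. By (a), the set
$Z_p=\{x\in I:\abs{r_p(x+i\eta)}\geq\ep/(2\abs I)\}$ has measure at least $\ep/4$.

Let $x_0\in Z_p\cap Z_{\ti p}$ lie outside the intervals in (c). The second derivatives of $H$ are
$O(R)$ near $I$, and $Q$ has diameter $O(\ep^{k+1})$. So $\partial_yH$ has one sign on $Q$, and its
modulus there is at least $\frac12\ep^kR\geq\eta^{-2}$ if $C_k$ is large. After interchanging $p$ and
$\ti p$ if necessary, Lemma~\ref{L2.2} gives
\begin{equation}\label{2.10}
\abs{\Theta_p(x_0)-\Theta_{\ti p}(x_0)}\geq c\ep^2 .
\end{equation}

Let $W_p\subset Z_p^{k+1}$ consist of the tuples whose entries are more than $\ep^2$ apart. Its
measure is at least $(\ep/8)^{k+1}$. If a tuple lies in $W_p\cap W_{\ti p}$, one of its entries avoids
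the $k$ intervals, and \eqref{2.10} holds there. Thus a tuple lies in at most $(CD/\ep^2)^{k+1}$ of
the sets $W_p$. Integrating over $I^{k+1}$ gives $\#\calF\leq(CD/\ep^3)^{k+1}$.
\end{proof}

We will combine this with an elementary remark. Suppose that for large $N=2^j$, a set $A_N$ is
covered by $O(N^u)$ balls of radius $O(N^{-v})$, where $v>0$. Then
\begin{equation}\label{2.11}
\dim\{s:s\in A_N\text{ for infinitely many }N\}\leq u/v .
\end{equation}

\section{Changes of Variable and Transfer Matrices}\label{s3}

We first check that \eqref{1.4} does not depend on the coordinate.

\begin{lemma}\label{L3.1}
Let $\mu$ be regular and let $h(e^{i\theta})=e^{ig(\theta)}$ be an analytic diffeomorphism. Then, for
some integer $C$ and all large $n$,
\[
\log\kappa_n(h_*\mu)\leq C(\log\kappa_{Cn}(\mu)+\log n).
\]
This is uniform when $g(\theta)-\theta$ is analytic and uniformly bounded in a fixed strip.
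\end{lemma}

\begin{proof}
Complex conjugation preserves $\kappa_n$, so we may take $g$ increasing. Let
$v(\theta)=\varphi_n(e^{ig(\theta)};h_*\mu)$. Then $\norm v_\mu=1$, and
$\abs v\leq e^{Cn}\norm v_\infty$ in a strip. A Fourier partial sum $v_1$ of degree $C_1n$ therefore
obeys $\norm{v-v_1}_\infty\leq e^{-n}\norm v_\infty$. By \eqref{2.2},
\[
\abs{v_1}\leq K_{2C_1n}^{1/2}\,(1+e^{-n}\norm v_\infty),
\]
where $K_j$ refers to $\mu$. Regularity and $\abs{\varphi_j}\leq\kappa_j\prod_{i<j}(1+\abs{\alpha_i})$
give $\sup_{\partial\bbD}K_j=e^{o(j)}$. So $\norm v_\infty=e^{o(n)}$, and then
$\abs v\leq3K_{2C_1n}^{1/2}$.

On the circle, $1\leq K_j=\abs{\varphi_j}^2\abs{B_j'}$, and $\abs{B_j'}$ has mean $j+1$. By Jensen's
inequality, the mean of $\log K_j$ is at most $2\log\kappa_j+\log(j+1)$. Now use
$\log\kappa_n(h_*\mu)=\int\log\abs v\,g'\,d\theta/2\pi$.
\end{proof}

Assume \eqref{1.4}. Fix a closed ball $S\subset S_m$, let $N$ be large, and put $M=N^\gamma$. We use
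the systems $p=(\mu_s,n,g_s)$ with $s\in S$ and $N\leq n\leq2N$, taking $I=[0,2\pi]$ and $c_0$ small.
Constants may depend on $\mu$, $m$, $\gamma$, and $S$. Let $\lambda_p$ be the restriction of $\ell_p$
to $\bbR$. The function $\abs{\varphi_n}^{-2}$ has mean $1$, $\log\abs{\varphi_n}$ has mean
$\log\kappa_n$, and $2^{-n}\kappa_n^{-1}\leq\abs{\varphi_n^*}\leq2^n\kappa_n$ on $\overline\bbD$. So
Lemma~\ref{L3.1} gives
\begin{equation}\label{3.1}
\norm{\lambda_p}_1\leq CM,\qquad\norm{\lambda_p}_\infty\leq CN .
\end{equation}

Write $Pf$ for the bounded harmonic extension of a periodic function $f$ to $y>0$. For an increasing
analytic $g$ with $g(\theta+2\pi)=g(\theta)+2\pi$, the kernel
\[
\Gamma_g(\theta,t)=g'(t)\cot\frac{g(\theta)-g(t)}2-\cot\frac{\theta-t}2
\]
is analytic in both variables in a strip, and real for real arguments. It depends analytically on any
parameters on which $g$ does. Poisson's formula for $\log\abs{\varphi_n^*}$ says that
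\begin{equation}\label{3.2}
\ell_p=P\lambda_p+H_p,\qquad
H_p=\Ima\Bigl[\frac n2\,g-\int_0^{2\pi}\Gamma_g(\,\cdot\,,t)\lambda_p(t)\,\frac{dt}{2\pi}\Bigr].
\end{equation}
For two of our systems, put
\[
f=\lambda_{\ti p}-\lambda_p,\qquad q_0=\tfrac12(\ti ng_{\ti s}'-ng_s'),\qquad R=\norm{q_0}_\infty .
\]
Here $q_0$ is a trigonometric polynomial of degree at most $m$, and $R$ is comparable to
$\abs{\ti n-n}+N\abs{\ti s-s}$. Let $L$ be a large fixed multiple of $\log N$.

By \eqref{3.1}, $f$ could be as large as $M$, which is too much for Proposition~\ref{P2.3}. The main
point of this section is that $2m+1$ Fourier coefficients of $f$ control all the others.

\begin{proposition}\label{P3.2}
There is a $k$, depending only on $m$ and $\gamma$, such that if $R\geq L$ and
$\abs{\hat f(j)}\leq1$ for $\abs j\leq m$, then $\abs{\hat f(j)}\leq CL(1+\abs j)^k$ for all $j$.
\end{proposition}

In the next two lemmas, we assume the hypotheses of this proposition and take $g_s(\theta)$ as the
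variable. So the map of $p$ is the identity, and that of $\ti p$ is $g=g_{\ti s}\circ g_s^{-1}$,
which is within $CR/N$ of the identity in a fixed strip. Thus $\Gamma_g=O(R/N)$. Applying
\eqref{3.2} in this variable,
\[
\psi:=\ell_{\ti p}-\ell_p=Pf+H,
\]
where $H$ is harmonic, odd in $y$, and $O(R)$ in a fixed strip $\abs y<2y_*\leq1$. Let
$q=\partial_yH$ on $\bbR$. Note that $R\leq CN$, and that $\int f\,dx=O(1)$ because $g_s'$ is a
trigonometric polynomial of degree at most $m$.

\begin{lemma}\label{L3.3}
There is a smooth, periodic, subharmonic function $\Psi$ on $\abs y\leq y_*$, even in $y$, with
$0\leq\Psi\leq CN$ and
\begin{equation}\label{3.3}
\bigl\lvert\Psi-\abs\psi\bigr\rvert\leq C\log(2/y),\qquad0<y\leq y_* .
\end{equation}
\end{lemma}

\begin{proof}
For a system $p=(\nu,n,g)$, let $F$ be the Carath\'eodory function of $\nu$, and let $z=e^{ig}$. Let
$A_n=A(\alpha_{n-1})\cdots A(\alpha_0)$ be the transfer matrix, where
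\[
A(\alpha)=(1-\abs\alpha^2)^{-1/2}\begin{pmatrix}z&-\bar\alpha\\-\alpha z&1\end{pmatrix}.
\]
For $y>0$, define
\begin{equation}\label{3.4}
\Pi_p=e^{-ing/2}A_n\begin{pmatrix}1&1\\1&-1\end{pmatrix}
\begin{pmatrix}g'^{-1/2}&0\\0&g'^{1/2}\end{pmatrix}
\begin{pmatrix}1&g'F(z)\\0&1\end{pmatrix}.
\end{equation}
Only the last factor can fail to continue across $\bbR$. But
\[
g'F(z)=i\int g'(\theta)\cot\frac{g(\theta)-g(t)}2\,d\mu(t),
\]
where $\mu$ is the common pullback. The difference of these functions for $\ti p$ and $p$ is
$-i\int\Gamma_g(t,\theta)\,d\mu(t)$. It is analytic in the strip and purely imaginary on $\bbR$. So
$T=\Pi_{\ti p}\Pi_p^{-1}$ is analytic in the strip and periodic up to sign.

For real $\theta$, $e^{-ing/2}A_n\in SU(1,1)$. Moreover, the second matrix in \eqref{3.4} conjugates
$\left(\begin{smallmatrix}a&it\\0&1/a\end{smallmatrix}\right)$ into $SU(1,1)$ for real $a\neq0$ and
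$t$. So $T\in SU(1,1)$ on $\bbR$. Let $\Psi$ be the logarithm of the Hilbert--Schmidt norm of $T$. It
is smooth, subharmonic, and nonnegative, and it is even by reflection.

The matrix $A_n$ takes $(1,1)^t$ to $(\varphi_n,\varphi_n^*)^t$. By the Schur algorithm, it takes
$(F+1,F-1)^t$, which is parallel to $(1,zf_0)^t$, to a multiple of $(1,zf_n)^t$. Hence
\[
\Pi_p=\begin{pmatrix}b_n&1\\1&zf_n\end{pmatrix}\diag(d_1,d_2),\qquad
\abs{d_1}=\frac{e^{\ell_p}}{\abs{g'}^{1/2}},\qquad d_1d_2=\frac2{1-B_nf_n}.
\]
Since $cy\leq\abs{1-B_nf_n}\leq2$, the first matrix here and its inverse have norm $O(1/y)$. So
$\norm T$ and $e^{\abs\psi}$ agree up to a factor $Cy^{-2}$, which is \eqref{3.3}. The bound
$\Psi\leq CN$ follows from \eqref{3.1} and the maximum principle.
\end{proof}

\begin{lemma}\label{L3.4}
For every periodic $\chi\in C^2$,
\begin{equation}\label{3.5}
\Bigl\lvert\int\chi fq\,dx\Bigr\rvert\leq
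C\norm\chi_{C^2}\Bigl(\Bigl\lvert\int fq\,dx\Bigr\rvert+LR\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove the corresponding lower bound on $\int\chi fq$ for $\chi\geq0$ with
$\norm\chi_{C^2}\leq1$. The general case follows by considering $\norm\chi_\infty\pm\chi$ for real
$\chi$. We work modulo $2\pi$ in $x$. Let $y_0=N^{-3}$, $\Omega=\{y_0<y<y_*\}$, and
$X=\norm{Pf}_{L^2(\Omega)}$. Let $\omega=\chi(x)\sigma(y)$, where $0\leq\sigma\leq1$ is smooth, equal
to $1$ near $0$ and to $0$ near $y_*$. By \eqref{3.3}, we can choose $L$ so that
$\bigl\lvert\Psi-\abs\psi\bigr\rvert<L$ on $\overline\Omega$.

We have $\Delta(\Psi^2)\geq2\abs{\nabla\Psi}^2$, and $\partial_y\Psi=\partial_y\omega=0$ on $\bbR$.
Integrate against $\omega$ over $y>0$. The layer $0<y<y_0$ contributes $O(1)$ to
$\int\Psi^2\Delta\omega$, so
\begin{equation}\label{3.6}
\int_\Omega\omega\abs{\nabla\Psi}^2\leq\frac12\int_\Omega\psi^2\Delta\omega+CL(R+X).
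\end{equation}

Put $\psi_1=\sgn(\psi)(\Psi-L)_+$ on $\overline\Omega$. This function vanishes near the zeros of
$\psi$, so it is Lipschitz and $\abs{\nabla\psi_1}\leq\abs{\nabla\Psi}$. Also
$\abs{\psi_1-\psi}\leq2L$. Since $H$ is harmonic, an integration by parts gives
$\int_\Omega\omega\nabla(\psi_1-\psi)\cdot\nabla H=O(LR)$. Put $u=\psi_1-H$ and
$Z=\psi^2-(Pf)^2=H(H+2Pf)$. Then $\abs{u-Pf}\leq2L$, and
\begin{equation}\label{3.7}
\int_\Omega\omega\abs{\nabla\psi_1}^2=\int_\Omega\omega\abs{\nabla u}^2
+\frac12\int_\Omega\omega\Delta Z+O(LR).
\end{equation}
By Green's formula,
\begin{equation}\label{3.8}
\frac12\int_\Omega(Z\Delta\omega-\omega\Delta Z)=\frac12\int_{y=y_0}\chi\,\partial_yZ\,dx
=\int\chi fq\,dx+O(1).
\end{equation}
For the last step, write $\frac12\partial_yZ=(H+Pf)\partial_yH+H\partial_yPf$ and move the Poisson
operator onto the smooth factors. Since $H(\,\cdot\,,y_0)$ and $\partial_yH(\,\cdot\,,y_0)-q$ are
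$O(y_0R)$ in $C^2$, the error is $O(y_0RN)$. Combining \eqref{3.6}--\eqref{3.8},
\begin{equation}\label{3.9}
\int_\Omega\omega\abs{\nabla u}^2-\frac12\int_\Omega(Pf)^2\Delta\omega
\leq\int\chi fq\,dx+CL(R+X).
\end{equation}

We bound $X$ by taking $\chi=1$. Let $v$ be the bounded harmonic function on $y>y_0$ that equals $u$
on $y=y_0$, and let $\calE=\int_{y>y_0}\abs{\nabla v}^2$. By the maximum principle,
$\abs{v-Pf}\leq2L$. So Poincar\'e's inequality and $\int f\,dx=O(1)$ give $X\leq C(\calE^{1/2}+L)$.
Since $u-v$ is $O(L)$ and vanishes on $y=y_0$,
\[
\int_\Omega\sigma\abs{\nabla u}^2\geq
\int_\Omega\sigma\abs{\nabla v}^2-2\int_\Omega(u-v)\sigma'\partial_yv
\geq\int_\Omega\sigma\abs{\nabla v}^2-CL\calE^{1/2}.
\]
Green's formula gives $\int_\Omega\sigma\abs{\nabla v}^2-\frac12\int_\Omega v^2\sigma''=\calE$, and
replacing $v^2$ by $(Pf)^2$ here costs $O(L(X+L))$. Thus \eqref{3.9} implies
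$\calE\leq\abs{\int fq}+CL(R+\calE^{1/2})$. As $L\leq R$, we get
\[
X^2\leq C\Bigl(\Bigl\lvert\int fq\,dx\Bigr\rvert+LR\Bigr).
\]
For general $\chi\geq0$, the left side of \eqref{3.9} is at least $-CX^2$. This gives the required
lower bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P3.2}]
Return to the original variable. By \eqref{3.1} and \eqref{3.2}, $q\,dx=(q_0+q_1)\,d\theta$, where
$q_1$ and each of its derivatives are $O(RM/N)$. Suppose we know that
\begin{equation}\label{3.10}
\abs{\hat f(j)}\leq D(1+\abs j)^k\quad\text{for all $j$}.
\end{equation}
Then $\abs{\int\chi fq_1}\leq CD(RM/N)\norm\chi_{C^{k+2}}$. By hypothesis, $\int fq_0=O(R)$. So
\eqref{3.5} yields
\begin{equation}\label{3.11}
\Bigl\lvert\int\chi f\,\frac{q_0}R\,d\theta\Bigr\rvert\leq C(L+DM/N)\norm\chi_{C^{k+2}} .
\end{equation}

We claim that for some $k_1=k_1(k,m)$ and every $j$,
\begin{equation}\label{3.12}
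e^{ij\theta}=t+\chi q_0/R,\qquad\norm t_\infty+\norm\chi_{C^{k+2}}\leq C(1+\abs j)^{k_1},
\end{equation}
with $t$ a trigonometric polynomial of degree at most $m$. Let $\zeta=e^{i\theta}$ and $J=2+\abs j$.
Factor the polynomial $\zeta^mq_0/R$ as $Q_1Q_2$, where $Q_1$ is monic and contains exactly the zeros
within $1/(2J)$ of the circle. Then $Q_2$ has bounded coefficients, and $\abs{Q_2}\geq cJ^{-2m}$ on
the circle. Interpolation at the zeros of $Q_1$ gives $\zeta^{j+m}=P_1+Q_1W$ with $\deg P_1<2m$.
Hermite's integral formula over the circles $\abs\zeta=1\pm1/J$, on which $\zeta^{j+m}$ is bounded,
bounds $P_1$, $W$, and their derivatives on $\partial\bbD$ by powers of $J$. Take $t=\zeta^{-m}P_1$
and $\chi=W/Q_2$.

By \eqref{3.11} and \eqref{3.12}, \eqref{3.10} holds with $(D,k)$ replaced by $(C(L+DM/N),k_1)$. We
can start with $(CM,0)$. Since $M/N=N^{\gamma-1}$, after $\lceil1/(1-\gamma)\rceil$ steps we reach
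$D\leq CL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
It suffices to treat $s\in S$. Fix $k\geq4m+2$ larger than the exponent in Proposition~\ref{P3.2}.
Let $a>0$ be small and $\ep=N^{-a}$. Let $A_N$ be the set of $s\in S$ with
$\abs{\alpha_n(\mu_s)}\geq\ep^{1/2}$ for some $n\in[N,2N]$. Choose a maximal subset of $A_N$ with
mutual distances at least $\ep^{-C_k-1}/N$, and one such $n$ for each of its points.

The numbers $\hat\lambda_p(j)$, $\abs j\leq m$, amount to $2m+1$ real numbers of size $O(M)$. So the
chosen systems split into $O(M^{2m+1})$ classes, within each of which any two systems obey the
hypotheses of Proposition~\ref{P3.2}. We check that Proposition~\ref{P2.3} applies to each class,
with $H_p$ given by \eqref{3.2}.

Cauchy's formula for $B_n$ and $f_n$ on the curve $e^{ig_s(x+iy)}$, together with
$g_s'(x+iy)=g_s'(x)+O(y)$, gives
\[
\abs{\alpha_n}=\abs{r_n(0)}\leq C\int_I\abs{r_p(x+iy)}\,dx+Cy .
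\]
This implies (a). The left side of \eqref{2.6} is $\abs{Pf}$. It is at most $CLy^{-k}$ by
Proposition~\ref{P3.2} and at most $CN$ by \eqref{3.1}, so (b) holds. Next, write
$\Gamma_{g_{\ti s}}\lambda_{\ti p}-\Gamma_{g_s}\lambda_p
=(\Gamma_{g_{\ti s}}-\Gamma_{g_s})\lambda_p+\Gamma_{g_{\ti s}}f$ and use Proposition~\ref{P3.2} again.
In a fixed strip, we get
\[
H_{\ti p}-H_p=\tfrac12\Ima(\ti ng_{\ti s}-ng_s)+O(RM/N+L).
\]
Since $R\geq c\ep^{-C_k-1}$, the error is $O(\ep^{k+1}R)$ when $a$ is small. Factoring $q_0$ shows that
$\abs{q_0}\geq c\ep^{4m}R$ on $I$ outside $k$ intervals of length $\ep^2$. So (c) holds, with $CR$ in
place of $R$.

Thus $A_N$ is covered by $O(N^{(2m+1)\gamma+aC_k})$ balls of radius $N^{-1+a(C_k+1)}$. If $\mu_s$ does
not have power decay, then for every $a$, $s$ lies in $A_N$ for infinitely many $N=2^j$. Apply
\eqref{2.11} and let $a\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
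Theorem~\ref{T1.1} shows that (i) implies (ii), and (ii) clearly implies (iii). If $h_*\mu$ has power
decay, it obeys \eqref{1.4} for some $\gamma<1$ by \eqref{1.2}. Lemma~\ref{L3.1} for $h^{-1}$ then
gives (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1.3}]
Outside a set of dimension zero, $\alpha_n(\mu_s)=O(n^{-c})$ for some $c>0$. By Lemma~\ref{L3.1},
$\sum_{n\leq N}\abs{\alpha_n(\mu_s)}^2=O(N^\gamma)$ for every $\gamma>0$. Hence
$\sum_{N\leq n\leq2N}\abs{\alpha_n(\mu_s)}^p=O(N^{\gamma-c(p-2)})$. Take $\gamma<c(p-2)$ and sum over
$N=2^j$.
\end{proof}

\section{Finite Gap Sets and Zeros of POPUC}\label{s4}

Let $G_s$ be the Green's function of $E_s$ with pole at infinity. We recall \cite{Desc} that its
normal derivative on $E_s$ is
\[
\omega_s=\abs{Q_s}/\abs{D_s}^{1/2},\qquad D_s(t)=\prod_{j=1}^{2d}(t-s_j),
\]
where $Q_s$ is monic of degree $d-1$, with one zero in each open gap. We also use the Totik--Widom
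bound \cite[Theorem~1.4]{CSZ}: for each $j$, there is a monic polynomial $T_j$ of degree $j$ with
$\sup_{E_s}\abs{T_j}\leq C\capa(E_s)^j$. Here $\log(C/2)$ is the sum of the critical values of $G_s$,
so $C$ is locally bounded in $s$.

\begin{proof}[Proof of Theorem~\ref{T1.4}]
We may suppose that $U=(-2,2)$ and, by taking $C$ large, that $\gamma$ is small in terms of $d$. Let
$\mu$ be the even measure on the circle whose image under $\theta\mapsto2\cos\theta$ is $\rho$. Let
$e_s$ be the preimage of $E_s$, and $\nu_s=\mu\restriction e_s$.

Fix a small closed ball $S$ of parameters, a compact interval $I$ interior to $e_s$ for all $s\in S$,
and a smooth $\chi$ supported in $I$. We first show that
\begin{equation}\label{4.1}
\int\chi(x)\,r_n(e^{ix};\nu_s)\,dx\to0
\end{equation}
for all $s\in S$ outside a set of dimension at most $C\gamma$. We use the systems $p=(\nu_s,n,\theta)$
with $N\leq n\leq2N$, and put $\ep=N^{-3\gamma}$ and $k=8d$. Let $H_p$ equal
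$\frac n2G_s(2\cos\theta)$ for $y\geq0$, extended oddly across $I$.

The Green's function of $e_s$ is $G(z)=\frac12(G_s(z+z^{-1})+\log\abs z)$, and
$G(z)\leq C\dist(z,e_s)^{1/2}$. By the Bernstein--Walsh and Cauchy inequalities,
$\sup_{e_s}\abs{\varphi_n'}\leq Cn^2\sup_{e_s}\abs{\varphi_n}$. So $\abs{\varphi_n}$ exceeds half its
maximum over $e_s$ on a subarc of length $c/n^2$. The mass bound gives
$\sup_{e_s}\abs{\varphi_n}\leq e^M$ with $M=CN^{2\gamma}$. Hence
\[
u=nG+M-\log\abs{\varphi_n^*}
\]
is nonnegative and harmonic on $\bbD$. Using $z^jT_j(z+z^{-1})$, or $z$ times it, as a monic trial
polynomial shows that $\log\kappa_n\geq nG(0)-C$. So $u(0)\leq M+C$, and Harnack's inequality gives
$u(e^{i\theta})\leq CM/y$ on the upper half of $\calU$. Also, $u(0)\geq0$ gives $\log\kappa_n\leq CN$,
and therefore $u\leq CN$ as in \eqref{3.1}. Since $\ell_p-H_p=M-u$, condition (b) of
Proposition~\ref{P2.3} holds for all these systems.

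For (c), let $H=H_{\ti p}-H_p$, $t=2\cos x$, and $W=n^2Q_s^2D_{\ti s}-\ti n^2Q_{\ti s}^2D_s$. On $I$,
\[
\partial_yH=\abs{\sin x}\,(\ti n\omega_{\ti s}-n\omega_s)
=\frac{\abs{\sin x}\,W(t)}{D_sD_{\ti s}\,(\ti n\omega_{\ti s}+n\omega_s)} .
\]
The factor multiplying $W$ continues analytically to a fixed neighborhood of $I$, where its modulus
is comparable to $1/N$. Let $\norm W=\sup_{[-2,2]}\abs W$. Then $\abs H\leq R:=C\norm W/N$ on $\calU$.
As $\deg W\leq4d-2$, we have $\abs{\partial_yH}\geq\ep^kR$ on $I$ outside $k$ intervals of length
$\ep^2$. Moreover, $W(s_j)=n^2Q_s(s_j)^2D_{\ti s}(s_j)$, so $R\geq cN\abs{s-\ti s}$. Thus (c) holds if
$\abs{s-\ti s}\geq\ep^{-C_k-1}/N$.

Let $A_N$ be the set of $s\in S$ for which the integral in \eqref{4.1} has modulus at least
$\ep^{1/2}$ for some $n\in[N,2N]$. Moving the integral to height $y$ changes it by $O(y)$, so such
systems obey (a). By Proposition~\ref{P2.3}, $A_N$ is covered by $\ep^{-C_k}$ balls of radius
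$\ep^{-C_k-1}/N$. Now \eqref{2.11} proves the claim about \eqref{4.1}.

Take a countable union over $S$, $I$, and $\chi$. For $s$ outside a set of dimension at most $C\gamma$,
we find that $r_n\to0$ weak-$*$ in $L^\infty(e_s)$. Fix such an $s$. Locally uniform convergence of
Schur functions implies weak-$*$ convergence of their boundary values. So every limit point $(b,f)$ of
$(b_n,f_n)$ obeys
\begin{equation}\label{4.2}
zf=\bar b\quad\text{a.e.\ on $e_s$}.
\end{equation}
If $b$ were a unimodular constant, \eqref{4.2} would force $zf\equiv\bar b$, which is false at $0$.
Since $b_n(0)=-\bar\alpha_{n-1}$, we conclude that $\sup_n\abs{\alpha_n}<1$. By the Geronimus
relations \cite[Section~13.1]{OPUC}, the off-diagonal Jacobi parameters stay away from zero.

The orthonormal polynomials $p_n$ of $\rho\restriction E_s$ obey Szeg\H{o}'s relation
\cite[Section~13.1]{OPUC}
\[
p_n(2\cos\theta)^2=\frac{\abs{\varphi_{2n}+\varphi_{2n}^*}^2}{2(1-\alpha_{2n-1})} .
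\]
For $\abs b=\abs z=1$, we have
\[
\abs{1+b}^2\,\frac{1-\abs f^2}{\abs{1-zbf}^2}=2\Real\frac{(1+b)(1+zf)}{1-zbf} .
\]
So \eqref{2.3} gives, for $z\in\bbD\setminus\{0\}$,
\[
(z-z^{-1})\int_{E_s}\frac{p_n(t)^2\,d\rho(t)}{t-z-z^{-1}}
=\frac{(1+b_{2n})(1+zf_{2n})}{(1-\alpha_{2n-1})(1-zb_{2n}f_{2n})} .
\]
The integral is a diagonal Green's function of the Jacobi matrix. Each diagonal Green's function of a
right limit is a limit of these along a subsequence. By \eqref{4.2}, the limit of the right side has
real boundary values a.e.\ on $e_s$. Since $z-z^{-1}$ is imaginary there, these Green's functions are
purely imaginary a.e.\ on $E_s$. The spectrum of a right limit is contained in $E_s$, and it is then
all of $E_s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1.5}]
Write $b_n(\lambda e^{i\theta})=b_n(\lambda)e^{i\vartheta_n(\theta)}$, where $\vartheta_n$ increases
from $0$ to $2\pi n$. The zeros of $\ti\Phi_{n+1}$ solve $B_n(z)=B_n(\lambda)$. By \eqref{1.1},
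\begin{equation}\label{4.3}
b_n=(B_{n-1}-\bar\alpha_{n-1})/(1-\alpha_{n-1}B_{n-1}),
\end{equation}
so the zeros of $\ti\Phi_n$ solve $b_n(z)=b_n(\lambda)$. Thus
$\vartheta_n(\theta_{n+1,j})+\theta_{n+1,j}=2\pi j=\vartheta_n(\theta_{n,j})$, and $X_n$ is the set
where $\vartheta_n(\theta)\in(-\theta,0)$ modulo $2\pi$. Since $\alpha_n\to0$, \eqref{4.3} shows that
$b_n\to0$ locally uniformly on $\bbD$. So $e^{ij\vartheta_n}\to0$ weakly for each integer $j\neq0$,
and the pair $(\theta,\vartheta_n(\theta))$ equidistributes on the torus. The corollary follows.
\end{proof}

We close with what regularity gives when there is no rate. The identity \eqref{4.4} below is the
classical Pl\"ucker, or Toda, formula for a holomorphic curve (see \cite[Section~2.4]{GH}).

\begin{theorem}\label{T4.1}
Let $\mu$ be regular, and let $\alpha_n(a)$ be the Verblunsky coefficients of its image under
$z\mapsto(z-a)/(1-\bar az)$. Then $\alpha_n\to0$ in $L^2(\bbD,dA)$.
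\end{theorem}

\begin{proof}
The vectors $v_j=(z/(1-\bar az))^j\in L^2(\mu)$ are analytic in $\bar a$, and
$\partial_{\bar a}v_j=jv_{j+1}$. The distance from $v_j$ to the span of $v_0,\dots,v_{j-1}$ is
$d_j=(1-\abs a^2)^{-j}\kappa_j(a)^{-1}$. Computing the curvature of $v_0\wedge\dots\wedge v_n$ gives
\begin{equation}\label{4.4}
\partial_a\partial_{\bar a}\log(d_0\cdots d_n)^2=n^2d_{n+1}^2/d_n^2 .
\end{equation}
In terms of $U_n=2\sum_{j\leq n}\log\kappa_j(a)$, this reads
\[
(1-\abs a^2)^2\,\partial_a\partial_{\bar a}U_n=n+n^2\abs{\alpha_n(a)}^2 .
\]
By Lemma~\ref{L3.1}, $U_n=o(n^2)$ locally uniformly. Integrate against nonnegative test functions, and
use $\abs{\alpha_n}<1$ near $\partial\bbD$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} R.~Bessonov and S.~Denisov, \emph{Zero sets, entropy, and pointwise asymptotics of
orthogonal polynomials}, J. Funct. Anal. \textbf{280} (2021), 109002.

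\bibitem{BRZ} J.~Breuer, E.~Ryckman, and M.~Zinchenko, \emph{Right limits and reflectionless measures
for CMV matrices}, Comm. Math. Phys. \textbf{292} (2009), 1--28.

\bibitem{CMV} M.~J. Cantero, L.~Moral, and L.~Vel\'azquez, \emph{Measures and para-orthogonal
polynomials on the unit circle}, East J. Approx. \textbf{8} (2002), 447--464.

\bibitem{CSZ} J.~S. Christiansen, B.~Simon, and M.~Zinchenko, \emph{Asymptotics of Chebyshev
polynomials, I: subsets of $\bbR$}, Invent. Math. \textbf{208} (2017), 217--245.

\bibitem{DSS} F.~Delyon, B.~Simon, and B.~Souillard, \emph{From power pure point to continuous
spectrum in disordered systems}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{42} (1985), 283--309.

\bibitem{Den} S.~A. Denisov, \emph{On Rakhmanov's theorem for Jacobi matrices}, Proc. Amer. Math. Soc.
\textbf{132} (2004), 847--852.

\bibitem{FIK} A.~S. Fokas, A.~R. Its, and A.~V. Kitaev, \emph{The isomonodromy approach to matrix
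models in 2D quantum gravity}, Comm. Math. Phys. \textbf{147} (1992), 395--430.

\bibitem{Gol} L.~Golinskii, \emph{Quadrature formula and zeros of para-orthogonal polynomials on the
unit circle}, Acta Math. Hungar. \textbf{96} (2002), 169--186.

\bibitem{GK} L.~Golinskii and S.~Khrushchev, \emph{Ces\`aro asymptotics for orthogonal polynomials on
the unit circle and classes of measures}, J. Approx. Theory \textbf{115} (2002), 187--237.

\bibitem{GH} P.~Griffiths and J.~Harris, \emph{Principles of Algebraic Geometry}, Wiley, New York, 1978.

\bibitem{Ker} S.~V. Kerov, \emph{Asymptotics of the separation of roots of orthogonal polynomials},
Algebra i Analiz \textbf{5} (1993), no.~5, 68--86.

\bibitem{Khr} S.~Khrushchev, \emph{A singular Riesz product in the Nevai class and inner functions with
the Schur parameters in $\bigcap_{p>2}\ell^p$}, J. Approx. Theory \textbf{108} (2001), 249--255.

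\bibitem{Lub} D.~S. Lubinsky, \emph{Singularly continuous measures in Nevai's class $M$}, Proc. Amer.
Math. Soc. \textbf{111} (1991), 413--420.

\bibitem{MM} K.~T.-R. McLaughlin and P.~D. Miller, \emph{The $\bar\partial$ steepest descent method and
the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially
varying nonanalytic weights}, Int. Math. Res. Pap. (2006), 48673.

\bibitem{NV} O.~Nj\aa stad and L.~Vel\'azquez, \emph{Wall rational functions and Khrushchev's formula
for orthogonal rational functions}, arXiv:0711.0544.

\bibitem{Rak} E.~A. Rakhmanov, \emph{On the asymptotics of the ratio of orthogonal polynomials, II},
Math. USSR Sb. \textbf{46} (1983), 105--117.

\bibitem{Rem} C.~Remling, \emph{The absolutely continuous spectrum of Jacobi matrices}, Ann. of Math.
\textbf{174} (2011), 125--171.

\bibitem{OPUC} B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle, Parts 1 and 2}, Amer. Math.
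Soc., Providence, RI, 2005.

\bibitem{Sim} B.~Simon, \emph{Rank one perturbations and the zeros of paraorthogonal polynomials on the
unit circle}, J. Math. Anal. Appl. \textbf{329} (2007), 376--382.

\bibitem{CN} B.~Simon, \emph{Regularity and the Ces\`aro--Nevai class}, J. Approx. Theory \textbf{156}
(2009), 142--153.

\bibitem{Desc} B.~Simon, \emph{Szeg\H{o}'s Theorem and Its Descendants}, Princeton University Press,
Princeton, NJ, 2011.

\bibitem{StT} H.~Stahl and V.~Totik, \emph{General Orthogonal Polynomials}, Cambridge University Press,
Cambridge, 1992.

\bibitem{Tot} V.~Totik, \emph{Orthogonal polynomials with ratio asymptotics}, Proc. Amer. Math. Soc.
\textbf{114} (1992), 491--495.

\bibitem{VAM} W.~Van Assche and A.~P. Magnus, \emph{Sieved orthogonal polynomials and discrete measures
with jumps dense in an interval}, Proc. Amer. Math. Soc. \textbf{106} (1989), 163--173.

\end{thebibliography}

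\end{document}
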